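# A proof of chaos for a class of discontinuous dynamical systems of fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves chaos in a class of discontinuous Caputo systems in which it had been observed numerically. The initial value problem is reduced to a scalar Volterra equation and studied, with its whole memory, just beyond the loss of stability of an equilibrium. Almost every solution starting in a fixed ball is unique and bounded. It has a positive Lyapunov exponent, whose exact order is determined, and the switching times realize a full shift. Two examples are treated. The discontinuous Sprott system is chaotic, on an interval of its control parameter, at every total order in $[2,3]$ and at all total orders slightly below $2$. An explicit planar system with affine pieces and one switching line is chaotic at every order $q\in(0,1)$.

**Keywords:** Caputo derivative; Filippov solution; grazing; Lyapunov exponent; symbolic dynamics

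## 1 Introduction

Relays, comparators and dry friction lead to differential equations whose right-hand sides jump across a surface [1]. Materials and circuit elements with long memory lead to derivatives of fractional order [2]. Danca [3] combined the two in the initial value problem (I.V.P.)

$$D^qx=g(x)+A\,\operatorname{sgn}(x),\qquad x(0)=x_0\in\mathbb R^n,\qquad 0<q\le1. \tag{1}$$

Here $D^q$ is the Caputo derivative, $A$ is a constant matrix, and the sign acts componentwise.

In [3] the sign is replaced by a sigmoid and the predictor-corrector scheme of [4] is applied. The resulting phase plots indicate chaos at total orders below three. Later work treats existence of solutions [5] and the computation of Lyapunov exponents [6]. For a smooth fractional system, a horseshoe was located numerically in [7]. We know of no proof of chaos for (1) with affine $g$ and $q<1$. The difficulty is that every switching influences all later ones, so there is no finite-dimensional return map.

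We give such a proof for systems with one switching surface,

$$D^qx=Bx+a+b\,\operatorname{sgn}(x_1),\qquad x(0)=x_0. \tag{2}$$

The main result is Theorem 7. It applies to the Sprott system of [3] at total orders reaching below two (Theorem 10). It also shows that chaos in (1) has no lowest order, even for affine $g$ (Theorem 11). No step uses a computer.

The data $(q,B,a,b)$ depend continuously on a parameter $\nu$ close to $\nu_0$, and satisfy the following assumption.

**(H1)** *At $\nu_0$ the matrix $B$ has simple eigenvalues $\rho e^{\pm iq\pi/2}$, $\rho>0$. Its other eigenvalues are nonzero and satisfy $|\arg\lambda|>q\pi/2$. For all $\nu$, the equilibrium $x^*=-B^{-1}(a+b)$ has $x_1^*=1$.*

Thus $\nu_0$ lies on Matignon's stability boundary [8]. Just beyond it, solutions spiral slowly outwards and meet the surface $x_1=0$ almost tangentially.

For ordinary differential equations, the square-root expansion caused by such grazing, and the robust chaos it can produce, go back to Nordmark [9, 10]. A square-root map with a jump was studied by Pring and Budd [11]. We use this mechanism, together with the standard cone and interval-growth arguments for piecewise expanding maps. Our contribution is to control the infinite memory uniformly in time and to verify the resulting conditions for concrete systems.

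Section 2 reduces (2) to a scalar equation. Section 3 proves the main result and shows that the scheme of [3] converges to the chaotic solutions. Section 4 contains the examples.

## 2 Scalar reduction of I.V.P. (2)

Write $I^qf(t)=\Gamma(q)^{-1}\int_0^t(t-s)^{q-1}f(s)\,ds$.

**Definition 1.** A (Filippov) *solution* of (2) is a continuous function satisfying
$$x=x_0+I^q\big(Bx+a+(1-2v)b\big),$$
where $v:[0,\infty)\to[0,1]$ is measurable, $v=0$ where $x_1>0$, and $v=1$ where $x_1<0$.

Let $\lambda$ be the eigenvalue that continues $\rho e^{iq\pi/2}$, and let $\Pi$ be its spectral projection. Write $\lambda^{1/q}=\omega(\mu+i)$. Taking $\omega t$ as the new time divides $B,a,b$ by $\omega^q$. We therefore assume $\omega=1$ and put $\sigma=\mu+i$. We have $\mu=0$ at $\nu_0$, and $\mu>0$ on the unstable side.

With $E(t)=\sum_{j\ge0}B^jt^{jq}/\Gamma(1+jq)$, variation of constants turns the equation of Definition 1 into

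$$x(t)=x^*+E(t)(x_0-x^*)-2\int_0^tE'(t-s)B^{-1}b\,v(s)\,ds. \tag{3}$$

The first component is a closed Volterra equation. Its kernel, the primitive of the kernel and its Laplace transform are

$$\kappa(t)=-2e_1^TE'(t)B^{-1}b,\qquad K(t)=\int_0^t\kappa,\qquad \hat\kappa(z)=-2e_1^T(z^q-B)^{-1}b .$$

The next splitting is classical in the scalar case [12].

**Lemma 2.** *Let $R$ be twice the residue of $\hat\kappa$ at $\sigma$. Then*
$$E(t)=\tfrac2q\operatorname{Re}(\Pi e^{\sigma t})+E_0(t),\qquad \kappa(t)=\operatorname{Re}(Re^{\sigma t})+\kappa_0(t).$$
*The remainders and their time derivatives are continuous in $(\nu,t)$ for $t>0$. Uniformly in $\nu$,*
$$|E_0^{(j)}(t)|\le C_jt^{-q-j},\qquad |\kappa_0^{(j)}(t)|\le C_jt^{-1-q-j}.$$
*Moreover, $E_0$ is bounded and $E_0'$ is integrable on $(0,\infty)$, uniformly in $\nu$.*

**Proof.** The transform of $E$ is $z^{q-1}(z^q-B)^{-1}$. Choose $\psi\in(\pi/2,\pi)$ so that $\lambda,\bar\lambda$ are the only eigenvalues with argument in $[-q\psi,q\psi]$. Move the inversion contour to the rays $\arg z=\pm\psi$. The poles $\sigma,\bar\sigma$ give the oscillating term.

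The resolvent is uniformly bounded on the rays. This gives the continuity and the estimate
$$|E_0^{(j)}(t)|\le C\int_0^\infty r^{q+j-1}e^{rt\cos\psi}\,dr .$$
The assertions on $\kappa$ follow by differentiation. Boundedness and integrability near $t=0$ follow from the series for $E$. ∎

If $q<1$ and all other eigenvalues are negative, the rays can be moved onto the negative axis. Then

$$\kappa_0(t)=-\frac1\pi\int_0^\infty e^{-rt}\operatorname{Im}\hat\kappa(re^{i\pi})\,dr. \tag{4}$$

The second assumption describes what happens at $\nu_0$ after the oscillation $x_1=1-\cos t$ touches zero. The excursion into $x_1<0$ has either zero or positive duration $\tau$. Afterwards the oscillation has complex amplitude $Z$.

**(H2)** *We have $\kappa\le0$ on an interval $(0,s_0]$ independent of $\nu$, and one of the following two cases holds.*

*Soft case. For all $\nu$, $\kappa(0)=0$ and $\kappa_0$ is strictly increasing. The function $\kappa'$ is continuous in $(\nu,t)$ up to $t=0$. At $\nu_0$, $\gamma=1+\kappa'(0)>0$. We put $\tau=0$, $Z=-1$ and $\beta=2/\gamma$.*

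*Hard case. We have $K(t)/t^2\to-\infty$ as $t\to0$, uniformly in $\nu$. At $\nu_0$, the function $G(t)=1-\cos t+K(t)$ has a first positive zero $\tau$, with $G'(\tau)>0$. The quantities*
$$Y(t)=G(t)-K(t-\tau),\qquad Z=-1+R\int_0^\tau e^{-is}ds,\qquad \beta=\frac{\sin\tau}{G'(\tau)},$$
*evaluated at $\nu_0$, satisfy*
$$Y>0\text{ on }(\tau,\infty),\qquad 0<|Z|<1,\qquad \Delta:=\operatorname{Im}Z+\beta\operatorname{Re}(\bar ZRe^{-i\tau})\ne0 .$$

We write $\phi=\arg(-Z)$ and, in the hard case, $\ell=\log(1/|Z|)$.

In the soft case $\operatorname{Re}R=-\kappa_0(0)>0$, and in the hard case $Z\neq-1$. Hence in both cases $R\ne0$, and so $e_1^T\Pi\ne0$.

## 3 Analytical approach to discontinuous systems of fractional order

In this section (H1) and (H2) hold, $\nu$ is sufficiently close to $\nu_0$, and $\mu>0$. The positive constants $c,C$ do not depend on $\nu$, on $x_0$, or on the indices $k,N$ below. The symbol $o(1)$ refers to $\nu\to\nu_0$, uniformly in $x_0,k,N$.

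### 3.1 Switching times

Put $u_0=0$ and $F_1(t)=1+e_1^TE(t)(x_0-x^*)$. Given $F_k$, let $t_k$ be its first zero after $u_{k-1}$, and let $w_k=-F_k'(t_k)$. If $w_k>0$, put

$$G_k(t)=F_k(t)+K(t-t_k),\qquad F_{k+1}(t)=G_k(t)-K(t-u_k),$$

where $u_k=t_k+\tau_k$ is the first zero of $G_k$ after $t_k$. The intended solution has $x_1=F_k$ on $[u_{k-1},t_k]$ and $x_1=G_k$ on $[t_k,u_k]$.

By Lemma 2, $F_k=1+\operatorname{Re}\zeta_k+m_k$. The oscillation $\zeta_k$ and the memory $m_k$ are given by

$$\zeta_1(t)=\tfrac2qe_1^T\Pi(x_0-x^*)e^{\sigma t},\qquad \zeta_{k+1}(t)=\zeta_k(t)+R\int_{t_k}^{u_k}e^{\sigma(t-s)}ds,$$

$$m_1(t)=e_1^TE_0(t)(x_0-x^*),\qquad m_{k+1}(t)=m_k(t)+\int_{t_k}^{u_k}\kappa_0(t-s)\,ds .$$

Since $\zeta_k$ is a constant multiple of $e^{\sigma t}$,

$$F_k(t+2\pi)=e^{2\pi\mu}F_k(t)-(e^{2\pi\mu}-1)(1+m_k(t))+m_k(t+2\pi)-m_k(t). \tag{5}$$

Fix a radius, independent of $\nu$, such that $|\zeta_1(0)|\le\frac14$ and $\sup|m_1|\le\frac14$ on the open ball $U$ of this radius about $x^*$. Then $F_1>0$ on $[0,1/\mu]$. From now on we exclude the proper affine subspace on which $\zeta_1=0$.

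**Proposition 3.** *For $x_0\in U$, the construction can stop only because some $w_k$ vanishes. As long as it continues, the following hold.*

*(i) We have $0\le w_k\le4\sqrt\mu$ and $\zeta_k(t_k)=-1+o(1)$. Also $F_k(t_k+s)=1-\cos s+o(1)$ in $C^2$ on bounded subsets of $s\ge-1$.*

*(ii) We have $\tau_k=\tau+o(1)$, $G_k'(u_k)>0$ and $\zeta_{k+1}(t_k)=Z+o(1)$. In the hard case $G_k'(u_k)=G'(\tau)+o(1)$. In the soft case $\tau_k=(\beta+o(1))w_k$ and $G_k'(u_k)=(1+o(1))w_k$.*

*(iii) We have $t_{k+1}-t_k=2\pi N_k-\phi+o(1)$ for an integer $N_k\ge1$. In the hard case $\mu(t_{k+1}-t_k)=\ell+o(1)$. In the soft case $t_{k+1}-t_k\le C\mu^{-1/2}$.*

The integer $N_k$ counts the turns between two consecutive excursions.

**Proof.** *Step 1: a sufficient condition for (i).* Suppose that

$$m_k=o(1)\text{ in }C^2[t_k-1,\infty),\qquad F_k\ge-7\mu\text{ on }[t_k,t_k+1]. \tag{6}$$

From $F_k(t_k)=0$ and $F_k'(t_k)=-w_k$ we get $\zeta_k(t_k)=-1+iw_k+o(1)$. Hence, for $0<s\le1$,
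$$-7\mu\le 1-\cos s-w_ke^{\mu s}\sin s+o(1).$$
So $w_k\le\tan(s/2)+o(1)$ for every fixed $s$, and $w_k=o(1)$. This gives both expansions in (i). Taylor's formula now yields
$$-7\mu\le F_k(t_k+w_k)=-(\tfrac12+o(1))w_k^2,$$
so $w_k\le4\sqrt\mu$.

*Step 2: the induction.* We prove (6) by induction, together with the following bounds for $j<k$:

$$\begin{aligned}&\tau_j\le5\beta\sqrt\mu,&&t_{j+1}-t_j\ge6&&\text{(soft)},\\ &\tau_j\le\tau+1,&&t_{j+1}-t_j\ge\ell/(2\mu)&&\text{(hard)}.\end{aligned} \tag{7}$$

At every step the memory will be estimated from (7) and Lemma 2 alone. The errors therefore do not accumulate with $k$.

The zero $t_1>1/\mu$ exists because $\zeta_1\neq0$ and $\mu>0$. By Lemma 2, $|m_1^{(j)}|\le C\mu^{q+j}$ on $[t_1-2\pi,\infty)$ for $j\le2$. Since $F_1\ge0$ before $t_1$, identity (5) gives (6) for $k=1$.

Now assume (6), (7) and $w_k>0$.

*Step 3: the excursion.* In the hard case,
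$$G_k(t_k+s)\le Cs^2+K(s)<0$$
for $s$ in a fixed right neighborhood of $0$. On compact subsets of $(0,\infty)$ we have $G_k(t_k+\cdot)=G+o(1)$ in $C^1$. This proves (ii).

In the soft case,
$$G_k''(t_k+s)=\cos s+\kappa'(s)+o(1)\ge\gamma/2$$
on a fixed right neighborhood of $0$. Also $G_k(t_k)=0$ and $G_k'(t_k)=-w_k$. So $G_k$ has exactly one further zero there, and $\tau_k\le4w_k/\gamma$. On $[t_k,u_k]$ we then have $G_k''=\gamma+o(1)$, which proves (ii).

In both cases $\tau_k$ satisfies (7). Moreover, for a fixed $s_1\in(0,s_0]$,

$$F_{k+1}\ge G_k>0\quad\text{on }(u_k,u_k+s_1]. \tag{8}$$

The zero $t_{k+1}$ exists because $\zeta_{k+1}\ne0$. Summing the bounds of Lemma 2 over the past excursions gives, for $j\le2$,

$$|m_{k+1}^{(j)}(t)|\le\begin{cases}C\mu^{q+j}+C\sqrt\mu\,(t-t_k)^{-q-j},&t\ge t_k+5\quad\text{(soft)},\\ C\mu^{q+j},&t\ge t_k+\ell/(4\mu)\quad\text{(hard)}.\end{cases} \tag{9}$$

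*Step 4: the next contact, hard case.* For $\tau_k+s_1\le s\le\ell/(2\mu)$,
$$F_{k+1}(t_k+s)=1+e^{\mu s}\operatorname{Re}(Ze^{is})+\int_0^\tau\kappa_0(s-r)\,dr+o(1).$$
This is at least $1-|Z|^{1/2}-Cs^{-1-q}-o(1)$, which is positive for $s$ above a fixed bound. Below that bound the expression equals $Y(s)+o(1)$, which is also positive.

Thus $t_{k+1}-t_k\ge\ell/(2\mu)$. Now (5) and (9) give (6) at index $k+1$, exactly as for $k=1$.

*Step 5: the next contact, soft case.* On bounded intervals, $F_{k+1}(t_k+s)=1-\cos s+o(1)$. Together with (8), this gives $t_{k+1}-t_k\ge2\pi-o(1)$. So (7) persists, and (9) gives the first part of (6).

For the second part, take $t$ with $t+2\pi\in[t_{k+1},t_{k+1}+1]$. There are two possibilities.

If $t\ge u_k$, then $F_{k+1}(t)\ge0$ and $m_{k+1}(t)=o(1)$. The function $m_{k+1}-m_1$ is increasing because $\kappa_0$ is, and $m_1'=O(\mu^{1+q})$. Hence (5) gives $F_{k+1}(t+2\pi)\ge-7\mu$.

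If $t<u_k$, then $t=t_k+o(1)$. Since $F_k''\ge\frac12$ there, $F_k(t)\ge-w_k^2$. The same argument applied to $F_k$ gives $F_k(t+2\pi)\ge-2w_k^2-7\mu$. We also have
$$\kappa(2\pi)\ge\kappa_0(2\pi)-\kappa_0(0)\ge c .$$
Consequently
$$F_{k+1}(t+2\pi)-F_k(t+2\pi)=\tau_k(\kappa(2\pi)+o(1))\ge cw_k\ge2w_k^2 .$$
So again $F_{k+1}(t+2\pi)\ge-7\mu$. This closes the induction.

*Step 6: proof of (iii).* Comparing $\zeta_{k+1}$ at $t_k$ and at $t_{k+1}$ gives
$$e^{\sigma(t_{k+1}-t_k)}=-1/Z+o(1).$$
This proves everything except the soft upper bound. For that bound, use $\operatorname{Re}\zeta_k(t_k)=-1-m_k(t_k)$ and (9). For $1\le N\le1/\mu$,
$$\begin{aligned}F_{k+1}(t_k+2\pi N)&=-(e^{2\pi\mu N}-1)(1+m_k(t_k))+m_k(t_k+2\pi N)-m_k(t_k)+O(\sqrt\mu)\\&\le-6\mu N+C\sqrt\mu .\end{aligned}$$
This is negative for some $N=O(\mu^{-1/2})$. ∎

Call $x_0\in U$ *regular* if $\zeta_1\neq0$ and $w_k>0$ for every $k$.

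**Proposition 4.** *For regular $x_0$, problem (2) has exactly one solution. It satisfies $|x(t)|\le C$, and $x_1<0$ exactly on the intervals $(t_k,u_k)$.*

**Proof.** Taking for $v$ the indicator of $\bigcup_k(t_k,u_k)$ in (3) gives a solution. Suppose that the function $v$ of another solution agrees with this indicator almost everywhere up to a maximal finite time $T$. By continuity $x_1(T)=0$, so $T$ is some $t_k$ or $u_k$.

Just after $t_k$, the sign condition in (H2) gives
$$x_1(t)=F_k(t)+\int_{t_k}^t\kappa(t-s)v(s)\,ds\le F_k(t)<0 .$$
Just after $u_k$, it gives
$$x_1(t)=G_k(t)-\int_{u_k}^t\kappa(t-s)(1-v(s))\,ds\ge G_k(t)>0 .$$
Both contradict the maximality of $T$.

The terms of (3) containing $E_0$ are bounded by Lemma 2. The remaining terms form the real part of a vector in the range of $\Pi$. This range is one-dimensional and $e_1^T\Pi\neq0$, so it suffices to bound the first component of that vector. On $[u_{k-1},t_k]$ this component is $\zeta_k(t)$, and $|\zeta_k(t)|\le|\zeta_k(t_k)|\le2$. On $[t_k,u_k]$ it changes by at most $C$. ∎

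### 3.2 Dependence on the initial condition

Consider a ray $x_0=x^*+e^\xi y$ in $U$, with $|y|=1$ and $\zeta_1\neq0$. A dot denotes $\partial/\partial\xi$.

The zeros in the construction are simple when $w_k>0$. Step 3 above prevents new zeros from appearing immediately after $t_k$ or $u_k$. By the implicit function theorem, the set where $w_1,\dots,w_k>0$ is open, both in $U$ and on the ray. The functions $t_j,u_j,w_j$, $j\le k$, are $C^1$ on it. We call its components on the ray *$k$-cylinders*.

We have $F_1=1+e^\xi f$, where $f$ is analytic and nonconstant on $(0,\infty)$. If $w_1=0$, then $-e^{-\xi}$ is a critical value of $f$, attained at $t_1$. For $\xi$ in a compact interval, $t_1$ stays in a compact subset of $(0,\infty)$. Such an interval is therefore covered by finitely many points and finitely many 1-cylinders.

Let $\mathcal N$ be the smallest interval of integers containing all values $N_k$, for all $k$ and $x_0$. Proposition 3 gives

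$$e^{\sigma(2\pi N-\phi)}=-1/Z+o(1),\qquad N\in\mathcal N. \tag{10}$$

**Lemma 5.** *On a $k$-cylinder, $\dot t_k\ne0$ and $\dot w_k=-(1+o(1))\dot t_k$. If $N\in\mathcal N$ and $t=t_k+2\pi N-\phi+o(1)$, then*

$$c\le|\dot F_{k+1}(t)/\dot t_k|\le C, \tag{11}$$

*and the sign of this quotient does not depend on $N$ or $\xi$. On the corresponding cylinders,*

$$|\dot w_1|\ge c\mu^{-1/2},\qquad |\dot w_{k+1}|\ge c\mu^{-1/2}|\dot w_k|. \tag{12}$$

**Proof.** Differentiating $F_k(t_k)=0$ gives $\dot t_k=\dot F_k(t_k)/w_k$. We show by induction that $\dot t_k\neq0$ and

$$|\dot F_k(t)|+|\dot F_k'(t)|\le\mu^{1/4}|\dot t_k|\,e^{\mu(t-t_k)},\qquad t\ge t_k. \tag{13}$$

For $k=1$ this holds because $\dot F_1=F_1-1$ and $|\dot t_1|=1/w_1\ge1/(4\sqrt\mu)$.

Assume (13) and put $f_k(s)=F_k(t_k+s)$. Then $\dot f_k(0)=0$. For bounded $s\geq0$,
$$\dot f_k'(s)=\dot F_k'(t_k+s)+F_k''(t_k+s)\dot t_k=(\cos s+o(1))\dot t_k .$$
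Taking $s=0$ gives the formula for $\dot w_k$. Integration gives $\dot f_k(\tau_k)=(\sin\tau_k+o(\tau_k))\dot t_k$.

Now differentiate $f_k(\tau_k)+K(\tau_k)=0$ and use Proposition 3(ii). In both cases,
$$\dot u_k=\dot t_k-\frac{\dot f_k(\tau_k)}{G_k'(u_k)}=(1-\beta+o(1))\dot t_k .$$
By definition,

$$\dot F_{k+1}(t)=\dot F_k(t)+\kappa(t-u_k)\dot u_k-\kappa(t-t_k)\dot t_k. \tag{14}$$

At the times in (11), the first term is $o(1)\dot t_k$ by (10) and (13).

In the soft case the quotient in (11) is therefore $-\beta\kappa(2\pi N)+o(1)$. Here
$$C\ge\kappa(2\pi N)\ge\kappa_0(2\pi)-\kappa_0(0)\ge c .$$

In the hard case $N\ge c/\mu$, so the terms containing $\kappa_0$ are negligible. The quotient is
$$-\operatorname{Re}\Big[\frac RZ\big((1-\beta)e^{-i\tau}-1\big)\Big]+o(1)=\frac{\Delta}{|Z|^2}+o(1),$$
where we used $R(e^{-i\tau}-1)=-i(Z+1)$ at $\nu_0$. This proves (11) and the assertion on the sign.

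On a $(k+1)$-cylinder, (11) at $t=t_{k+1}$ gives $|\dot t_{k+1}|\ge c\mu^{-1/2}|\dot t_k|$. For $t\ge t_{k+1}$, (13) and (14) give
$$|\dot F_{k+1}(t)|+|\dot F_{k+1}'(t)|\le C|\dot t_k|e^{\mu(t-t_k)}\le C\sqrt\mu\,|\dot t_{k+1}|e^{\mu(t-t_{k+1})}.$$
This proves (13) at index $k+1$, and (12) follows. ∎

The $(k+1)$-cylinders inside a $k$-cylinder $J$ are its *children*. The *index* of a child is the value of $N_k$, which is constant on it. Call $J$ *full* if $w_k(J)\supset(0,3\sqrt\mu]$. Put
$$N_*=\mu^{-1/(2+q)}=o(\mu^{-1/2}).$$

**Lemma 6.** *(i) Up to finitely many points, a cylinder is the union of its children. They have distinct indices, and there are at most $C\mu^{-1/2}$ of them.*

*(ii) Suppose two children have indices $N_*\le N'<N''$. Then each $N$ with $N'<N<N''$ is the index of a full child lying between them.*

*(iii) A full cylinder $J$ has $L=\lfloor c\mu^{-1/2}\rfloor$ full children with consecutive indices and with compact closures in $J$.*

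*(iv) Every open interval of the ray contains a full cylinder.*

**Proof.** Let $J$ be a $k$-cylinder and let $N\in\mathcal N$. On the window $|t-t_k-2\pi N+\phi|\le1$, (9) and (10) give
$$F_{k+1}(t)=1-\cos(t-t_k+\phi)+o(1)\quad\text{in }C^2 .$$
So $F_{k+1}$ has a unique, nondegenerate minimum there, at distance $o(1)$ from the center. Denote the minimum value by $-\delta_N(\xi)$.

The derivative $\dot\delta_N$ equals $-\dot F_{k+1}$ at the minimum point. By Lemma 5, all $\delta_N$ are strictly monotone on $J$ in the same direction. Each varies by at most $C\sqrt\mu$ on $J$, since $|\dot\delta_N|\le C|\dot w_k|$.

The zero $t_{k+1}$ lies within $o(1)$ of the center of window $N_k$, where $F_{k+1}''=1+o(1)$. Hence

$$N_k=\min\{N\in\mathcal N:\delta_N\ge0\},\qquad w_{k+1}^2=(2+o(1))\delta_{N_k}. \tag{15}$$

For $N\ge N_*$, (9) gives $m_{k+1}'=o(\mu)$ from window $N$ onwards. So (5) yields

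$$\delta_{N+1}-\delta_N=(2\pi+o(1))\mu\qquad(N\ge N_*;\ N,N+1\in\mathcal N). \tag{16}$$

(i) By (15), the children are the nonempty intervals
$$\{\delta_N>0,\ \delta_j<0\text{ for all }j<N\}.$$
They miss only zeros of the finitely many functions $\delta_N$.

Let $\xi',\xi''$ belong to children with indices $N_*\le N'<N''$. Then
$$\delta_{N''-1}(\xi')\ge6\mu(N''-N'-1),\qquad \delta_{N''-1}(\xi'')<0 .$$
So $N''-N'\le C\mu^{-1/2}$. At most $N_*$ children have index below $N_*$.

(ii) All $\delta_j$ decrease as $\xi$ moves from $\xi'$ to $\xi''$. By (16), we first meet a zero $\xi_1$ of $\delta_{N-1}$ and then a zero $\xi_2$ of $\delta_N$.

Between these zeros, $\delta_j<0$ for $j<N'$ by monotonicity in $\xi$, and for $N'\le j<N$ by (16). So this interval is the child of index $N$. On it, $\delta_N$ runs from $(2\pi+o(1))\mu$ to $0$. Since $4\pi>9$, the child is full by (15).

(iii) By (12) and $w_{k+1}\le4\sqrt\mu$, the image of each child under $w_k$ has length at most $C\mu$. A full cylinder therefore has at least $c\mu^{-1/2}$ children. Discard those with index below $N_*$ and apply (ii), decreasing $c$ if necessary.

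(iv) Start with a subinterval $I_1$ of a 1-cylinder, inside the given interval. Suppose that $I_k$ lies in a $k$-cylinder. If it meets three children of index at least $N_*$, it contains a full cylinder by (ii).

Otherwise it meets at most $N_*+2$ children. By (12), one of the intersections, $I_{k+1}$, satisfies
$$|w_{k+1}(I_{k+1})|\ge\frac{c\mu^{-1/2}}{N_*+2}\,|w_k(I_k)|\ge2|w_k(I_k)| .$$
These lengths cannot exceed $4\sqrt\mu$, so the first alternative eventually occurs. ∎

### 3.3 Chaotic behavior of I.V.P. (2)

For $q<1$, the derivative of a solution with respect to $x_0$ can be unbounded immediately after a switching. We therefore measure it just before the entries into $x_1<0$. For regular $x_0$, the lower and upper Lyapunov exponents in the radial direction are defined by

$$\Lambda_k=\lim_{t\uparrow t_k}\big|(x_0-x^*)\cdot\nabla_{x_0}x_1(t)\big|,\qquad \chi^-=\liminf_{k\to\infty}\frac{\log\Lambda_k}{t_k},\qquad \chi^+=\limsup_{k\to\infty}\frac{\log\Lambda_k}{t_k}.$$

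We can now state the main result.

**Theorem 7.** *Assume (H1) and (H2). For every $\nu$ sufficiently close to $\nu_0$ with $\mu>0$, system (2) is chaotic in the following sense.*

*(a) Almost every $x_0\in U$ is regular. Its solution is unique, is bounded, and switches infinitely often.*

*(b) Every regular $x_0$ has $\chi^->0$. For almost every $x_0\in U$,*
$$c\sqrt\mu\log\frac1\mu\le\chi^-\le\chi^+\le C\sqrt\mu\log\frac1\mu\qquad\text{(soft case)},$$
$$\chi^\pm=(1+o(1))\,\frac{\mu}{2\ell}\log\frac1\mu\qquad\text{(hard case)}.$$

*(c) Let $L=\lfloor c\mu^{-1/2}\rfloor$. For every nonempty open $V\subset U$ there is $k_0$ such that every sequence in $\{0,\dots,L-1\}^{\mathbb N}$ equals $(N_{k_0+j}\bmod L)_{j\ge0}$ for some regular $x_0\in V$.*

*(d) Every nonempty open $V\subset U$ contains two regular points whose solutions differ by at least $\mu/4$ at some time.*

**Proof.** (a) By Lemma 6(i) and the description of the 1-cylinders, each ray contains only countably many points that are not regular. Apply Fubini's theorem in polar coordinates, and then Proposition 4.

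(b) We have $\Lambda_{k+1}=|\dot F_{k+1}(t_{k+1})|$. By Lemma 5 this is comparable to $|\dot w_k|$, and
$$|\dot w_k|\ge(c\mu^{-1/2})^k .$$
With Proposition 3(iii), this gives the lower bounds at every regular point.

A compact interval $I$ of a ray meets at most $C_I(C\mu^{-1/2})^k$ $k$-cylinders. On each of them $\int|\dot w_k|\,d\xi\le4\sqrt\mu$. Hence
$$\sum_k(2C\mu^{-1/2})^{-k}|\dot w_k|$$
is integrable on $I$, and so finite almost everywhere. For almost every $\xi$ and all large $k$, it follows that

$$\Big|\frac1k\log\Lambda_k-\frac12\log\frac1\mu\Big|\le C. \tag{17}$$

With Proposition 3(iii), this settles the hard case.

In the soft case we also need a lower bound on $t_k$. Inside a given 1-cylinder, a $(k+1)$-cylinder is determined by $(N_1,\dots,N_k)$. By (12), its length is at most $(C\sqrt\mu)^k$.

Fix $\alpha>0$. The number of tuples of positive integers with $N_1+\dots+N_k\le\alpha k\mu^{-1/2}$ is at most
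$$\frac{(\alpha k\mu^{-1/2})^k}{k!}\le(e\alpha\mu^{-1/2})^k .$$
For $\alpha=1/(2eC)$, the corresponding cylinders have total length at most $2^{-k}$. By the Borel–Cantelli lemma, $t_k\ge ck\mu^{-1/2}$ for almost every $\xi$ and all large $k$. Now (17) and Fubini's theorem complete (b).

(c) By Lemma 6(iv), $V$ contains a full $k_0$-cylinder of some ray. By Lemma 6(iii), it has a full child whose index has any prescribed residue modulo $L$. Repeat this choice. The closure of each chosen cylinder is compact and lies in the preceding cylinder. The intersection is therefore nonempty, and its points are regular.

(d) In a full $k$-cylinder inside $V$, choose regular points $\xi,\xi'$ whose values of $w_k$ differ by at least $2\sqrt\mu$. By Lemma 5, they can be labeled so that
$$\sqrt\mu\le t_k(\xi')-t_k(\xi)\le5\sqrt\mu .$$
At time $t_k(\xi)$ the first solution has $x_1=0$. The second has $x_1\ge\mu/4$, since its function $F_k$ satisfies $F_k'(t_k)\le0$ and $F_k''\ge\frac12$ near $t_k$. ∎

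### 3.4 Numerical integration of I.V.P. (2)

Uniqueness allows us to justify the procedure of [3] for these solutions, by the usual compactness argument for differential inclusions [13]. Let
$$f_\varepsilon(x)=Bx+a+b\tanh\frac{x_1}{2\varepsilon}$$
be the sigmoid regularization. Let $X_j$ be the values computed for $f_\varepsilon$ by the scheme of [4] with step $h$.

**Proposition 8.** *For regular $x_0$ and every $T>0$, we have $\max_{jh\le T}|X_j-x(jh)|\to0$ as $(h,\varepsilon)\to(0,0)$. No relation between $h$ and $\varepsilon$ is required.*

**Proof.** Let $X_j^P$ be the predicted values. We have $|f_\varepsilon(x)|\le C(1+|x|)$ uniformly in $\varepsilon$. At step $j$, the predictor and corrector weights of node $l<j$ are at most $Ch^q(j-l)^{q-1}$. For $h\le1$ this gives
$$|X_j|+|X_j^P|\le C_T+Ch^q\sum_{l<j}(j-l)^{q-1}|X_l| .$$
Since $h^q\sum_{l\ge1}l^{q-1}e^{-Mlh}\le\Gamma(q)M^{-q}$, induction bounds the left side by $2C_Te^{Mjh}$ for a large fixed $M$.

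Let $\tilde f$ be the piecewise linear interpolant of the values $f_\varepsilon(X_j)$. The corrector formula gives
$$X_j=x_0+I^q\tilde f(jh)+O(h^q).$$
The functions $x_0+I^q\tilde f$ are uniformly bounded and uniformly $q$-Hölder. Along a subsequence they converge uniformly, and the interpolated sigmoid values converge weak-* in $L^\infty$.

The weak-* limit takes values in $[-1,1]$. It equals the sign of the limiting first component wherever that component is nonzero. So every limit is a solution in the sense of Definition 1, and Proposition 4 identifies it with $x$. ∎

## 4 Examples

**Notation.** As in [3], $d=nq$ is the total order. We write $d^*$ for the infimum of the total orders at which chaos occurs.

The simulations in [3] show chaos in the Sprott system for $p=0.5$ and $q=0.9$, and its disappearance at $q=0.89$. For a discontinuous Chen system they give $d^*=2.25$.

Ahmad and Sprott [14] reported chaos in jerk models at total orders as low as $2.1$. They conjectured that, with suitable control parameters, it persists at every total order between $2$ and $3$. Their computations use frequency-domain approximations, whose reliability for this purpose has been questioned [15]. For the signum jerk model with equal orders, Theorem 10 proves the conjectured persistence and extends it below $2$.

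The following lemma helps to verify the hard case when the excursion is short. In it, and in its applications, $o(1)$ refers to the convergence of the systems.

**Lemma 9.** *Let systems satisfying (H1), all with $\mu=0$, converge to another such system with kernel $\kappa^\circ$ and coefficient $R^\circ$. Suppose that $\inf_{N\ge1}\kappa^\circ(2\pi N)>0$ and that $0<\tau\to0$. Then $\operatorname{Re}R^\circ>0$ and*

$$\Delta=\tau(\operatorname{Im}R^\circ+o(1))-\beta(\operatorname{Re}R^\circ+o(1)). \tag{18}$$

*For each fixed $s_2>0$, eventually $0<|Z|<1$ and $Y>0$ on $[s_2,\infty)$.*

**Proof.** We have $\operatorname{Re}R^\circ=\lim_N\kappa^\circ(2\pi N)>0$ and $Z=-1+\tau(R^\circ+o(1))$. This gives (18) and $0<|Z|<1$.

Since $\mu=0$, Lemma 2 gives, uniformly for $t\ge s_2$,
$$Y(t)=1-\cos t+\tau(\kappa^\circ(t)+o(1)).$$
By uniform continuity, $\kappa^\circ\ge c$ on neighborhoods of a fixed size of the points $2\pi N$, $N\geq1$. On the rest of $[s_2,\infty)$, we have $1-\cos t\ge c$ and $\kappa^\circ$ is bounded. ∎

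### 4.1 Sprott system

Consider the system [3, 16]

$$D^qx_1=x_2,\qquad D^qx_2=x_3,\qquad D^qx_3=-x_1-x_2-px_3+\operatorname{sgn}(x_1), \tag{19}$$

with $x^*=(1,0,0)$. Define $\rho\ge1$ and the threshold $p_H(q)$ by

$$\rho^3-\rho=2\cos\frac{q\pi}2,\qquad p_H(q)=\rho^{-2}+\rho^2-\rho^4 .$$

**Theorem 10.** *There is $q_0<2/3$ with the following property. For every $q\in(q_0,1]$ and every sufficiently small $\delta=p_H(q)-p>0$, system (19) is chaotic in the sense of Theorem 7. For almost every $x_0\in U$, the exponents $\chi^\pm$ have exact order*
$$\sqrt\delta\,\log\frac1\delta\quad\text{if }3q\ge2,\qquad\qquad \delta\log\frac1\delta\quad\text{if }3q<2 .$$
*For the fixed value $p=0.5$ of [3], the system is chaotic for all $q$ slightly above the root $q_H\approx0.913$ of $p_H(q)=0.5$.*

**Proof.** *The spectrum.* Before time is rescaled,
$$\hat\kappa(z)=-\frac{2}{P(z^q)},\qquad P(\lambda)=\lambda^3+p\lambda^2+\lambda+1 .$$
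The roots of $P$ are $-r^{-2}$ and $re^{\pm i\vartheta}$ precisely when
$$2\cos\vartheta=r^3-r,\qquad p=r^{-2}+r^2-r^4 .$$
For $r\ge1$, both $p$ and $\vartheta$ have negative derivatives in $r$. So (H1) holds at $p=p_H(q)$. Also $\mu=\cot(\vartheta/q)$ is positive and comparable to $\delta$ for small $\delta>0$.

The function $p_H$ is increasing and $p_H(1)=1$. For $q\le3/4$ we have $\rho^3-\rho>3/4$. Hence $\rho>5/4$ and $p_H(q)<0$ in that range.

In rescaled time, the series for $E$ gives

$$\kappa(t)=-\frac{2t^{3q-1}}{\omega^{3q}\Gamma(3q)}\big(1+O(t^q)\big). \tag{20}$$

The bracket is a convergent power series in $t^q$, and $\omega^{3q}=\rho^3$ at the threshold. In particular, $\kappa<0$ for small $t>0$.

*The case $q\ge2/3$.* By (20), $\kappa(0)=0$ and $\kappa'$ is continuous up to $0$. For $q>2/3$ we have $\gamma=1$. For $q=2/3$ we have $\rho^3=\rho+1>2$, so $\gamma=1-2/\rho^3>0$.

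It remains to show that $\kappa_0$ is strictly increasing. This property is unaffected by rescaling. For $q=1$,
$$\kappa_0(t)=-\frac{2e^{-t/r^2}}{P'(-r^{-2})},\qquad P'(-r^{-2})>0,$$
which is strictly increasing.

For $q<1$, by (4) it suffices to show that, for $u>0$,
$$\operatorname{Im}P(ue^{i\pi q})=u\sin\pi q\,\big[1+2pu\cos\pi q+(4\cos^2\pi q-1)u^2\big]>0 .$$
Here $\cos\pi q\le-\frac12$. If $p\le0$, the bracket is at least $1$. If $p>0$ and we are near the threshold, then $q>3/4$ and $p<\sqrt2$. The reduced discriminant of the bracket is then
$$(p^2-4)\cos^2\pi q+1<1-2\cos^2\pi q<0 .$$
So the soft case holds.

When $q>2/3$, this verification also allows $q$ itself to be the varying parameter. This gives the assertion for $p=0.5$.

*The case $q<2/3$.* By (20), $K(t)/t^2\to-\infty$ as $t\to0$, locally uniformly in $p$. For the other conditions, take $p=p_H(q)$ and let $\epsilon=2-3q\downarrow0$. Then, for $t\le1$,
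$$\frac{G(t)}{t^2}=\frac12-A_qt^{-\epsilon}+Q(t),\qquad |Q(t)|+t|Q'(t)|\le C\sqrt t,\qquad A_q=\frac2{\rho^3\Gamma(1+3q)}.$$
The limit of $A_q$ is $\rho^{-3}<\frac12$, with $\rho$ taken at $q=2/3$. So we can fix $s_2>0$ such that, for all small $\epsilon$,
$$\kappa<0\quad\text{and}\quad\tfrac12+Q\ge(1+c)A_q\qquad\text{on }(0,s_2].$$

For small $\epsilon$, $G$ is negative near $0$ and positive at $s_2$. Any zero $\tau\in(0,s_2]$ satisfies $\tau^{-\epsilon}\ge1+c$, and so is exponentially small in $1/\epsilon$. At such a zero,
$$G'(\tau)/\tau=\epsilon A_q\tau^{-\epsilon}+O(\sqrt\tau)=(\tfrac12+o(1))\epsilon>0 .$$
Thus the zero is unique and simple, $\tau\to0$, and $\beta\to+\infty$. On $(\tau,s_2]$ we have $Y\ge G>0$.

The limiting system, with $q=2/3$, is in the soft case. It therefore satisfies $\inf_N\kappa^\circ(2\pi N)>0$. Lemma 9 gives $Y>0$ on $[s_2,\infty)$, $0<|Z|<1$ and $\Delta<0$. So the hard case holds for every $q$ in some interval $(q_0,2/3)$, and Theorem 7 applies. ∎

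### 4.2 A planar system

Consider

$$D^qx_1=px_1+x_2+\eta\operatorname{sgn}(x_1),\qquad D^qx_2=2-x_1-\operatorname{sgn}(x_1), \tag{21}$$

with $x^*=(1,-p-\eta)$.

**Theorem 11.** *Let $0<q<1$. For each sufficiently small $\eta>0$, system (21) is chaotic in the sense of Theorem 7 for all $p$ slightly larger than $2\cos(q\pi/2)$.*

**Proof.** Put $\theta=q\pi/2$ and $P(\lambda)=\lambda^2-p\lambda+1$. Assumption (H1) holds at $p=2\cos\theta$, with $\omega=1$, and $\mu>0$ for slightly larger $p$. Before time is rescaled,
$$\hat\kappa(z)=\frac{2(1-\eta z^q)}{P(z^q)},\qquad K(t)=-\frac{2\eta\,t^q}{\Gamma(1+q)}+\frac{2(1-\eta p)\,t^{2q}}{\Gamma(1+2q)}+\cdots,$$
where $K$ is a convergent power series in $t^q$. For $\eta>0$ it follows that $\kappa<0$ near $0$ and $K(t)/t^2\to-\infty$, locally uniformly in $p$. We now set $p=2\cos\theta$ and let $\eta\downarrow0$.

*Small times.* The series shows that $H(t)=t^{-q}G(t)$ has positive derivative on an interval $(0,s_2]$ independent of small $\eta\geq0$. Also $H(0+)=-2\eta/\Gamma(1+q)$. So $G$ has a unique zero $\tau$ there. This zero is simple, $\tau\to0$, and $\beta>0$.

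The function $G$ is nonpositive up to $\tau$ and strictly increasing on $[\tau,s_2]$. Since $K\le G$,
$$Y(t)\ge G(t)-G(t-\tau)>0,\qquad \tau<t\le s_2 .$$

*The limiting kernel.* For $\eta=0$ we have
$$R^\circ=\frac{2e^{-i\theta}}{q\sin\theta}.$$
By (4), $|\kappa_0^\circ(t)|\le M/\pi^2$ for $t\ge2\pi$, where
$$M=\sup_{u>0}\frac{|\operatorname{Im}P(ue^{2i\theta})|}{|P(ue^{2i\theta})|^2}.$$
To estimate $M$, use
$$|P(ue^{2i\theta})|=|u-e^{i\theta}|\,|u-e^{3i\theta}|,\qquad \operatorname{Im}P(ue^{2i\theta})=2u\sin2\theta\,(u\cos2\theta-\cos\theta).$$

If $q\le\frac12$, both factors of $|P|$ are at least $\sin\theta$. Since $\sin\pi q\ge2q$, we get $M\le1/\sin^2\theta\le q^{-1}\cot\theta$.

If $q\ge\frac12$, then $\cos3\theta\le0$. The two factors are at least $\max(1,u)\sin\theta$ and $\max(1,u)$, respectively. So $M\le4\sin2\theta/\sin^2\theta=8\cot\theta$.

In both cases, for all $N\ge1$,
$$\kappa^\circ(2\pi N)\ge\Big(2-\frac8{\pi^2}\Big)\frac{\cot\theta}q>0 .$$
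Lemma 9 therefore applies. Since $\operatorname{Im}R^\circ<0$, both terms in (18) are negative. So the hard case holds for small $\eta$, and Theorem 7 applies. ∎

**Remark.** Appending the equation $D^qx_3=-x_3$ to (21) preserves (H1) and does not change $\kappa$. Hence $d^*=0$ also for the three-dimensional systems (1) with affine $g$.

**Conclusion.** We have proved that discontinuous Caputo systems with affine pieces can be chaotic on whole intervals of parameters, for almost every initial condition in a ball. The numerical procedure of [3] converges to these solutions. The Sprott system is chaotic at all total orders in an interval $(3q_0,3]$ with $3q_0<2$, and the scaling of its Lyapunov exponent changes at total order two. For the class as a whole there is no lowest order.

The results hold near the stability boundary. The low orders in the Sprott system require retuning $p$ to negative values, and we have not computed $q_0$ or the widths of the parameter intervals. The results do not decide the case $(p,q)=(0.5,0.9)$ simulated in [3], which lies on the stable side of that boundary.

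## References

1. Filippov, A.F.: Differential Equations with Discontinuous Righthand Sides. Kluwer, Dordrecht (1988)
2. Podlubny, I.: Fractional Differential Equations. Academic Press, San Diego (1999)
3. Danca, M.-F.: Chaotic behavior of a class of discontinuous dynamical systems of fractional-order. arXiv:1103.1283
4. Diethelm, K., Ford, N.J., Freed, A.D.: A predictor-corrector approach for the numerical solution of fractional differential equations. Nonlinear Dyn. **29**, 3–22 (2002)
5. Danca, M.-F.: Approach of a class of discontinuous dynamical systems of fractional order: existence of the solutions. arXiv:1103.1233
6. Danca, M.-F.: Lyapunov exponents of a class of piecewise continuous systems of fractional order. arXiv:1408.5676
7. Li, Q.-D., Chen, S., Zhou, P.: Horseshoe and entropy in a fractional-order unified system. Chin. Phys. B **20**, 010502 (2011)
8. Matignon, D.: Stability results for fractional differential equations with applications to control processing. In: Computational Engineering in Systems Applications, vol. 2, 963–968 (1996)
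9. Nordmark, A.B.: Non-periodic motion caused by grazing incidence in an impact oscillator. J. Sound Vib. **145**, 279–297 (1991)
10. Nordmark, A.B.: Universal limit mapping in grazing bifurcations. Phys. Rev. E **55**, 266–270 (1997)
11. Pring, S.R., Budd, C.J.: The dynamics of a simplified pinball machine. IMA J. Appl. Math. **76**, 67–84 (2011)
12. Gorenflo, R., Mainardi, F.: Fractional calculus: integral and differential equations of fractional order. In: Fractals and Fractional Calculus in Continuum Mechanics, 223–276. Springer, Wien (1997)
13. Dontchev, A., Lempio, F.: Difference methods for differential inclusions: a survey. SIAM Rev. **34**, 263–294 (1992)
14. Ahmad, W.M., Sprott, J.C.: Chaos in fractional-order autonomous nonlinear systems. Chaos Solitons Fractals **16**, 339–351 (2003)
15. Tavazoei, M.S., Haeri, M.: Unreliability of frequency-domain approximation in recognising chaos in fractional-order systems. IET Signal Process. **1**, 171–181 (2007)
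16. Sprott, J.C.: A new class of chaotic circuit. Phys. Lett. A **266**, 19–23 (2000)
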